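# When is a new-born string tensionless?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karan and Majhi have argued, at leading order, that a string confined to a causal diamond becomes tensionless as its lifetime shrinks to zero. We give an exact version of this statement for closed worldsheets with arbitrary uniformly spacelike birth and death fronts. At every lifetime, the Sorkin–Johnston vacuum has precisely the Bogoliubov form of the tensionless string. We determine all its squeezing parameters, up to a factor that tends to one at birth, from a single geometric number. This yields necessary and sufficient conditions for the tensionless phase, and shows that its Bogoliubov structure can also arise while the mean lifetime stays finite. We construct the state at zero lifetime and prove its BMS₃ covariance. Finally, we show that a finite correlation range alone forces tensionless squeezing, with an optimal exponent.

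## 1 Introduction

Restricting a quantum field to part of spacetime changes what counts as its vacuum. The Rindler wedge is the standard example [1], and the causal diamond of a mortal observer is its bounded analogue [2]. Karan and Majhi [3] recently brought this idea to the closed string. They proposed that a worldsheet of vanishing lifetime is tensionless.

The tensionless string [4] has a Carrollian worldsheet with BMS₃ symmetry; see [5] for a review. Its oscillators are related to unit-normalized left and right movers by [6]

$$
\begin{aligned}
\mathbb C_n&=\tfrac12\big(\epsilon_n^{1/2}+\epsilon_n^{-1/2}\big)a_n+\tfrac12\big(\epsilon_n^{1/2}-\epsilon_n^{-1/2}\big)\tilde a_n^\dagger,\\
\tilde{\mathbb C}_n&=\tfrac12\big(\epsilon_n^{1/2}+\epsilon_n^{-1/2}\big)\tilde a_n+\tfrac12\big(\epsilon_n^{1/2}-\epsilon_n^{-1/2}\big)a_n^\dagger,
\end{aligned}\tag{1}
$$

with $\epsilon_n\to0$. In this limit their vacuum becomes a boundary state [7]. The same structure appears near Rindler and Milne horizons [8]. For a string of period $\ell$ and lifetime $\mathbb T$, Ref. [3] obtains (1) at leading order with $\epsilon_n=n\mathbb T/\ell$, in units $c=1$.

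That argument is formal at two points. First, the frequencies in Eq. (16) of [3] are not real once $\mathbb T<2\ell$, so the birth limit is an analytic continuation. Second, the Unruh construction, Eq. (34) there, preserves chirality. The left–right mixing in Eq. (37), which is essential to (1), does not follow by adding those relations. The underlying difficulty is that a small diamond cannot contain a closed string.

We therefore give each point of the string its own diamond, and take the worldsheet to be their union. Such a region has a distinguished pure state, the Sorkin–Johnston (SJ) vacuum [9]. Fewster and Verch computed this state on slabs of uniform duration [10], and it is also known on a single diamond [11]. Fredenhagen, Prohazka and Tiefenbacher applied the prescription directly to a Carrollian scalar on a uniform slab [12]. These calculations rely on explicit eigenmodes, which are unavailable for a general worldsheet.

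In this work we prove that (1) holds exactly for a general lifetime profile $\mathbb T(\sigma)$, with

$$
\epsilon_n\asymp\min\Big(1,\frac nN\Big),\qquad N=\oint\frac{d\sigma}{\mathbb T(\sigma)} .\tag{2}
$$

The implied upper and lower constants are independent of $n$, of $N$, and of the ratio of the longest lifetime to the shortest. At birth, $\epsilon_n\sim\pi n/(\sqrt3N)$ (Theorem 1). We then identify exactly which degenerations are tensionless (Corollary). We also construct the zero-lifetime state, which [3] left open (Theorem 2). Theorem 3 dispenses with the choice of vacuum.

## 2 Causal diamonds on a closed worldsheet

This section defines the vacuum, compares it with that of a uniform worldsheet, and extracts the Bogoliubov transformations.

### 2.1 The setup

We work in conformal gauge with one noncompact spacelike coordinate $X$ and tension $\mathcal T$. The field $\phi=\sqrt{\mathcal T}X$ has action $\frac12\int(\dot\phi^2-\phi'^2)\,d\tau d\sigma$, with $\sigma\sim\sigma+\ell$. In light-cone gauge each transverse coordinate is such a field.

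**Geometry.** Let $\tau_-<\tau_+$ be periodic Lipschitz functions, and set

$$
M=\{\tau_-(\sigma)<\tau<\tau_+(\sigma)\},\qquad|\tau_\pm'|\le v<1 .\tag{3}
$$

This is the union of the diamonds with tips $(\tau_\pm(\sigma),\sigma)$. Write $\tau_\pm=\tau_0\pm h$, so that $\mathbb T=2h$. We allow a Lipschitz Weyl factor in the area element:

$$
d\nu=e^{2\zeta}d\tau d\sigma,\qquad h\,(|\partial_\tau\zeta|+|\partial_\sigma\zeta|)\le\delta .\tag{4}
$$

Put $\lambda=(4v+2\delta)/(1-v)$. Constants $C$, and those implied by $\asymp$, depend only on an upper bound for $\lambda$.

**Phase space.** Let $\mathcal S$ be the space of finite-energy solutions $x=F(\sigma+\tau)+\tilde F(\sigma-\tau)$, with Cauchy data $(\varphi,\psi)=(x,\dot x)$. The symplectic form is $\Omega(x_1,x_2)=\oint(\varphi_1\psi_2-\psi_1\varphi_2)$. Both $\mathcal S$ and $\Omega$ are invariant under increasing bi-Lipschitz changes of the null coordinates. The observables $\Phi(x)=\Omega(\phi,x)$ satisfy $[\Phi(x_1),\Phi(x_2)]=i\Omega(x_1,x_2)$.

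In orthonormal Fourier modes, the norms

$$
\|x\|_-^2=\sum_k\Big(|\varphi_k|^2+\frac{|\psi_k|^2}{1+k^2}\Big),\qquad
\|x\|_+^2=\sum_k\big((1+k^2)|\varphi_k|^2+|\psi_k|^2\big)
$$

are dual under $\Omega$. Since $x_k(\tau)=\varphi_k\cos k\tau+\psi_k\sin(k\tau)/k$, the first is equivalent to the $L^2$ norm of $x$ over any slab. Its equivalence class is therefore independent of the null coordinates.

**Vacuum.** Call an inner product $Q$ *admissible* if its norm $\|\cdot\|_Q$ is equivalent to $\|\cdot\|_-$, and let $\mathcal K$ be the completion of $\mathcal S$ in this norm. By duality, the relation

$$\Omega(x,Gf)=Q(x,f)$$

defines an isomorphism $G:\mathcal K\to(\mathcal S,\|\cdot\|_+)$. As an operator on $\mathcal K$, it is compact, injective and antisymmetric. Define a Gaussian state by

$$
\langle\Phi(x_1)\Phi(x_2)\rangle=\tfrac12\big[q(x_1,x_2)+i\Omega(x_1,x_2)\big],\qquad q(x)=\big\||G|^{-1/2}x\big\|_Q^2 .\tag{5}
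$$

With $J=G|G|^{-1}$ we have $J^2=-1$ and $q(x_1,x_2)=\Omega(x_1,Jx_2)$, so the state is pure. Cauchy–Schwarz gives

$$
\|x\|_Q^*:=\sup_{x'}\frac{|\Omega(x',x)|}{\|x'\|_Q}=\big\||G|^{-1}x\big\|_Q,\qquad
q(x)=\sup_{x'}\frac{|\Omega(x',x)|^2}{q(x')} .\tag{6}
$$

For complex solutions, $\Omega$ and $\Phi$ are extended linearly, and $q(x)$ denotes the Hermitian norm squared.

The worldsheet vacuum corresponds to $Q(x)=\int_Mx^2d\nu$, whose admissibility is proved in Lemma 2. Then $\int f\phi\,d\nu=\Phi(Gf)$, the commutator is the operator $-iG$, and (5) is its positive part. This is the SJ prescription [9,10].

**Adapted coordinates.** Set $y(\sigma)=\int_0^\sigma d\sigma/h$, which increases by $2N$ around the string. The two light rays through a point meet the middle curve $\tau=\tau_0$ at values $y_\pm$ of $y$. Define conformal coordinates by $\xi\pm\eta=y_\pm$. Explicitly,

$$\sigma\pm\tau=\Sigma_\pm(\xi\pm\eta),\qquad\Sigma_\pm(y(\sigma))=\sigma\pm\tau_0(\sigma).$$

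Along a light ray, the relative height $\rho=(\tau-\tau_0)/h$ obeys

$$d\rho/dy=\mp1-(\tau_0'+\rho h').$$

For $|\rho|\le1$ the bracket is a convex combination of $\tau_\pm'$, so $1-v\le|d\rho/dy|\le1+v$. Hence $y_\pm$ lie on opposite sides of $y$, at distances between $|\rho|/(1+v)$ and $|\rho|/(1-v)$. It follows that $M$ contains the slab $|\eta|<1/(1+v)$ and is contained in $|\eta|<1/(1-v)$. Also $|\xi-y|\le v/(1-v)$ on $M$.

Write $d\nu=w\,d\eta d\xi$, where $w=e^{2\zeta}\Sigma_+'\Sigma_-'$ on $M$ and $w=0$ elsewhere. Let $m(\xi)$ be the value of $he^\zeta$ on the middle curve. Since $\Sigma_\pm'=h(1\pm\tau_0')$ and $|d\ln h/dy|\le v$, each $\ln\Sigma_\pm'$ differs from $\ln h|_{y=\xi}$ by at most $2v/(1-v)$. By (4), the derivatives of $\zeta$ with respect to $\rho$ and $y$ are at most $\delta$. So $\zeta$ differs from its middle value at $\xi$ by at most $\delta/(1-v)$. Altogether,

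$$
e^{-\lambda}m^2\,\mathbf 1_{|\eta|<e^{-\lambda}}\le w\le e^{\lambda}m^2\,\mathbf 1_{|\eta|<e^{\lambda}},\qquad|\partial_\xi m|\le\lambda m .\tag{7}
$$

The rest of this section uses only (7). Cauchy data now refer to the circle $\eta=0$, of length $2N$.

### 2.2 Mode expansion and comparison of vacua

First consider the uniform slab, $Q_1(x)=\int_{|\eta|<1}x^2\,d\eta d\xi$. With $\operatorname{sinc}u=\sin u/u$ and $k\in(\pi/N)\mathbb Z$,

$$
Q_1=\sum_k\big(A_k|\varphi_k|^2+B_k|\psi_k|^2\big),\qquad A_k=1+\operatorname{sinc}2k,\qquad B_k=\frac{1-\operatorname{sinc}2k}{k^2},
$$

where $B_0=2/3$. Thus $\|x\|_{Q_1}\asymp\|x\|_-$ with absolute constants. On each mode $G_1(\varphi,\psi)=(-B\psi,A\varphi)$, so $|G_1|=\sqrt{AB}$ and

$$
q_1=\sum_k\big(s_k^{-1}|\varphi_k|^2+s_k|\psi_k|^2\big),\qquad s_k=\sqrt{B_k/A_k}\asymp(1+k^2)^{-1/2} .\tag{8}
$$

This is the massless case of the Fewster–Verch formula [10].

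A direct comparison of $Q$ with $Q_1$ would lose a power of $\max m/\min m$, which is unbounded. However, $m$ enters $\|\cdot\|_Q$ and its dual with opposite powers, and $q$ lies halfway between them. Complex interpolation [13] makes this cancellation exact. Below, $g\cdot x$ denotes the solution with Cauchy data $(g\varphi,g\psi)$. Note that $\Omega(g\cdot x_1,x_2)=\Omega(x_1,g\cdot x_2)$.

**Lemma 1.** *Let $Q,Q_1$ be any admissible forms and $m$ a positive Lipschitz function. Suppose that for all complex $x$ and real $t$,*

$$
K_1^{-1}\le\frac{\|x\|_Q}{\|m\cdot x\|_{Q_1}}\le K_1,\qquad\|m^{it}\cdot x\|_{Q_1}\le(1+\beta|t|)\|x\|_{Q_1} .\tag{9}
$$

*Then $K^{-1}q_1\le q\le Kq_1$, with $K=K_1^2e^{2\beta}$.*

*Proof.* Taking duals in (9) gives

$$\|m\cdot x\|_Q^*\le K_1\|x\|_{Q_1}^*,\qquad\|m^{it}\cdot x\|_{Q_1}^*\le(1+\beta|t|)\|x\|_{Q_1}^* .$$

Let $x$ be a finite combination of eigenvectors of $|G_1|$. Such vectors are dense in $\mathcal S$. Put

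$$
f(z)=|G|^{-z}\big(m^{2z-1}\cdot|G_1|^{z-1/2}x\big),\qquad0\le\operatorname{Re}z\le1 .
$$

The bracket is an entire $\mathcal S$-valued function with at most linear growth in the strip. The map $|G|^{-1}:\mathcal S\to\mathcal K$ is bounded. Hence $f$ is continuous on the strip, analytic inside, and of at most linear growth. Hirschman's three-lines inequality [13] applies to such functions and states that

$$
\ln\|f(\tfrac12)\|_Q\le\int_{\mathbb R}\frac{\ln\|f(it)\|_Q+\ln\|f(1+it)\|_Q}{2\cosh\pi t}\,dt .
$$

Both boundary norms are at most $K_1(1+2\beta|t|)\,q_1(x)^{1/2}$. On the left edge this follows from (9), and on the right edge from its dual and (6). The left side is $\frac12\ln q(x)$. Since $\int dt/\cosh\pi t=1$ and $\int|t|\,dt/\cosh\pi t<\frac12$, we obtain $q\le Kq_1$. Inserting this in the second identity of (6) gives $q\ge K^{-1}q_1$. ∎

**Lemma 2.** *Under (7), the form $Q=\int x^2w\,d\eta d\xi$ is admissible. It satisfies (9) relative to the slab, with $K_1\le1+C\lambda$ and $\beta\le C\lambda$.*

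*Proof.* Let $\gamma(\xi)$ be complex and periodic, with $|\gamma'|\le b$ and $|\operatorname{Re}\gamma'|\le\lambda$. Set $\Theta(\xi,s)=e^{\gamma(s)-\gamma(\xi)}-1$. For $|s-\xi|\le e^\lambda$, both $|\Theta|$ and $|\partial_s\Theta|$ are at most $Cb$.

Decompose $\psi=p_0+p_1'$, with $p_0=(1-\partial_\xi^2)^{-1}\psi$ and $p_1=-p_0'$. Then $\|x\|_-^2=\|\varphi\|_2^2+\|p_0\|_2^2+\|p_1\|_2^2$. D'Alembert's formula and one integration by parts give

$$
e^{-\gamma}(e^\gamma\cdot x)-x=\frac12\sum_\pm\Theta(\xi,\xi\pm\eta)\,(\varphi\pm p_1)(\xi\pm\eta)+\frac12\int_{\xi-\eta}^{\xi+\eta}(\Theta p_0-\partial_s\Theta\,p_1)\,ds .
$$

By Minkowski's inequality, at each $|\eta|\le e^\lambda$,

$$
\|e^{-\gamma}(e^\gamma\cdot x)-x\|_{L^2(d\xi)}\le Cb\,\|x\|_- .\tag{10}
$$

The choice $\gamma=it\ln m$ proves the second part of (9).

Next apply (10) to $m\cdot x$ with $\gamma=-\ln m$. At each $\eta$, the pointwise product $mx$ differs from $m\cdot x$ by at most $C\lambda\|m\cdot x\|_-$ in $L^2$. Also, each time slice of $m\cdot x$ has norm at most $C\|m\cdot x\|_-$. Changing the slab half-width from $1$ to $e^{\pm\lambda}$ therefore changes its norm by a relative amount at most $C\lambda$. With (7), this gives

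$$
1-C\lambda\le\|x\|_Q/\|m\cdot x\|_{Q_1}\le1+C\lambda .
$$

It remains to bound the ratio below when $\lambda$ is not small. Let $\theta(\eta)$ rise smoothly from $0$ to $1$ within $|\eta|<e^{-\lambda}$. For $x'\in\mathcal S$ and $Z=m\cdot x'$, integrating $\partial_\eta\Omega(x,\theta Z)$ gives

$$
\Omega(m\cdot x,x')=\int x\,(\theta''Z+2\theta'\partial_\eta Z)\,d\eta d\xi .
$$

By d'Alembert's formula and $|m'|\le\lambda m$, both $Z/m$ and $\partial_\eta Z/m$ have $L^2$ norm at most $C\|x'\|_+$ on this slab. The integral is thus at most $C\|x\|_Q\|x'\|_+$, and so $\|m\cdot x\|_-\le C\|x\|_Q$. This completes (9). Admissibility follows because multiplication by $m^{\pm1}$ is bounded in $\|\cdot\|_-$. ∎

Combining the lemmas, every worldsheet (3)–(4) satisfies

$$
K^{-1}q_1\le q\le Kq_1,\qquad K\le1+C\lambda .\tag{11}
$$

### 2.3 Exact Bogoliubov transformations

We now fix the total momentum, which is proportional to $\Phi(1)$, to be zero. The oscillator phase space is $V=\{x:\Omega(1,x)=0\}/\mathbb R$. It consists of pairs $(F,\tilde F)$ of periodic functions modulo constants. Conditioning the Gaussian state gives the covariance

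$$\bar q(x)=\min_{c\in\mathbb R}q(x+c).$$

The completion of $V$ is the $q$-orthogonal complement of $\{1,J1\}$. It is $J$-invariant, so the conditioned state is pure. Moreover, (11) holds for $\bar q$ and $\bar q_1$.

Let $e_n(N)$ be the $n$-th smallest of the numbers

$$
\left(\frac{1-|\operatorname{sinc}(2\pi j/N)|}{1+|\operatorname{sinc}(2\pi j/N)|}\right)^{1/2},\qquad j=1,2,\dots\tag{12}
$$

**Theorem 1.** *For every worldsheet (3)–(4), there are canonical left movers $a_n$, right movers $\tilde a_n$, and numbers $0<\epsilon_1\le\epsilon_2\le\dots\to1$ such that the operators (1) annihilate the vacuum. Any further chiral oscillators needed to complete the basis annihilate it themselves. For all $n$,*

$$
K^{-1}e_n(N)\le\epsilon_n\le K\,e_n(N).\tag{13}
$$

*In particular (2) holds, and for $n\le N/4$,*

$$
\epsilon_n=\frac{\pi n}{\sqrt3\,N}\Big[1+O\Big(\lambda+\frac{n^2}{N^2}\Big)\Big].\tag{14}
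$$

The second step of the proof is an infinite-dimensional form of the modewise decomposition of pure Gaussian states [14].

*Proof.* Let $R(F,\tilde F)=(F,-\tilde F)$. This symplectic involution exchanges $\varphi'$ and $\psi$, and it is bounded by (8) and (11). Define a positive operator $P$ by $\bar q(Rx)=\bar q(x,Px)$. Using $\bar q=\Omega(\cdot,J\cdot)$, we find

$$
P=-(JR)^2,\qquad RPR=JPJ^{-1}=P^{-1}.\tag{15}
$$

*Step 1: $P-1$ is compact.* Normalize $\nu$ to a probability measure, which does not change $q$. By (7), its marginals in the two null coordinates have densities bounded above and below. We can therefore choose bi-Lipschitz null coordinates $U,\tilde U$ that are each uniformly distributed modulo $2\pi$.

Let $Q_d$ be the admissible form for which the modes $1$, $U-\tilde U$, $e^{ijU}$ and $e^{ij\tilde U}$, with $j\ne0$, are orthonormal. Apart from finite-rank terms, the matrix elements of $Q-Q_d$ are Fourier coefficients of the bounded joint density of $(U,\tilde U)$. They are square summable, so $Q-Q_d$ is compact.

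Let $\Pi_l$ project onto the two zero modes and the modes $|j|\le l$. Set $Q^{(l)}(x)=Q(\Pi_lx)+Q_d(x-\Pi_lx)$. Compactness gives $Q^{(l)}/Q\to1$ uniformly in $x$. Lemma 1 with $m=1$ then gives $q^{(l)}/q\to1$ uniformly.

The two blocks are $\Omega$-orthogonal, so $q^{(l)}$ is block diagonal. On the high modes it is $R$-invariant, because $Q_d$ is. Thus $|\bar q(Rx)/\bar q(x)-1|$ is arbitrarily small on subspaces of finite codimension, which proves the claim.

*Step 2: the oscillators.* Consider an eigenvalue $\epsilon^2<1$ of $P$. On its eigenspace, $JR/\epsilon$ is an orthogonal complex structure. Choose an orthonormal basis of the complex vectors $u$ with $JRu=-i\epsilon u$, that is, $Ru=i\epsilon Ju$.

By (15), $Ju$ has eigenvalue $\epsilon^{-2}$. So $u,\bar u,Ju,J\bar u$ span mutually orthogonal blocks, each invariant under $J$ and $R$. These blocks exhaust the complement of $\ker(P-1)$. Within one block, $\Omega(u,\bar u)=0$ and $\Omega(u,R\bar u)=-i\epsilon$. Hence

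$$
a=\frac{\Phi(u+Ru)}{\sqrt{2\epsilon}},\qquad\tilde a=\frac{\Phi(\bar u-R\bar u)}{\sqrt{2\epsilon}}
$$

are canonical left- and right-moving oscillators. Substitution in (1) gives

$$
\mathbb C=\Phi(u+iJu)/\sqrt2,\qquad\tilde{\mathbb C}=\Phi(\bar u+iJ\bar u)/\sqrt2 .
$$

By (5), every operator $\Phi(x+iJx)$ annihilates the vacuum. On $\ker(P-1)$, the maps $J$ and $R$ commute, so there the state is a product of chiral Fock vacua. If there are only finitely many blocks, we continue the list with $\epsilon_n=1$.

*Step 3: the parameters.* The min–max principle gives

$$
\epsilon_n^2=\inf_{\dim_{\mathbb R}E=2n}\ \max_{0\ne x\in E}\frac{\bar q(Rx)}{\bar q(x)} .\tag{16}
$$

For the slab, (8) shows that each $k=\pi j/N>0$ contributes the eigenvalues $(ks_k)^{\pm2}$, both twice. So (16) equals $e_n(N)^2$ there. By (11), the quotient in (16) differs from its slab value by a factor between $K^{-2}$ and $K^2$. This proves (13).

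For $j\le N/4$, the sinc in (12) decreases with $j$ and is at least $2/\pi$. For larger $j$, its modulus is below $2/\pi$. Thus $e_n$ is the $j=n$ term when $n\le N/4$, and $e_n^2\ge(\pi-2)/(\pi+2)$ otherwise. Expanding the sinc gives (2) and (14). ∎

By (16), no separate redefinition of left and right movers can change the $\epsilon_n$. The Minkowski vacuum has $\epsilon_n=1$ for all $n$, so a chirality-preserving transformation cannot make it tensionless.

The proof also covers some null fronts. A closed chain of diamonds of half-size $\alpha$, with centres a distance $\alpha$ apart, lies between the slabs $|\tau|<\alpha/2$ and $|\tau|<\alpha$. After rescaling, it obeys (7) with $\lambda=\ln2$. Therefore $\epsilon_n\asymp\min(1,2n\alpha/\ell)$, which is the scaling proposed in [3].

## 3 At the birth of the worldsheet

Ref. [3] tests for a tensionless phase using four criteria. These are the singular rescaling of time and tension (Class I), Carrollian structure (Class II), the relations (1) with $\epsilon_n\to0$ (Class III), and a Dirichlet vacuum (Class IV). We first decide exactly when the last two hold.

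### 3.1 Global and local degeneration

Let $\omega_n=2\pi n/\ell$ with $n\ge1$, and define

$$\phi_n=\ell^{-1/2}\oint e^{-i\omega_n\sigma}\phi(\tau_0(\sigma),\sigma)\,d\sigma .$$

When $\tau_0=0$, the Minkowski oscillators give $\sqrt{2\omega_n}\,\phi_n=i(\tilde\alpha_n-\alpha_{-n})/\sqrt n$. The Dirichlet condition is therefore $\omega_n\langle\phi_n^\dagger\phi_n\rangle\to0$ for every $n$.

**Corollary.** *Consider any family of worldsheets (3)–(4) with $\lambda$ bounded.*

*(a) Class III holds, meaning $\epsilon_n\to0$ for every $n$, if and only if $N\to\infty$.*

*(b) Class IV holds if and only if $\mathbb T_{\max}/\ell\to0$.*

*Proof.* Part (a) follows from (2).

For (b), write $\phi_n=\Phi(x)$, where $x$ has data $(0,g)$ and $g=\ell^{-1/2}he^{-i\omega_n\sigma}$. In $L^2(d\xi)$ we have $\|g\|^2=\bar{\mathbb T}/2$, where $\bar{\mathbb T}$ is the mean lifetime. Also $\|\partial_\xi g\|\le(1+\omega_n\mathbb T_{\max})\|g\|$. By (8) and (11), $\langle\phi_n^\dagger\phi_n\rangle\asymp\sum_k|g_k|^2(1+k^2)^{-1/2}$. Using Jensen's inequality for the lower bound,

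$$
\frac{\bar{\mathbb T}}{C(1+\omega_n\mathbb T_{\max})}\le\langle\phi_n^\dagger\phi_n\rangle\le C\,\bar{\mathbb T}.\tag{17}
$$

The upper bound proves sufficiency. Since $|\mathbb T'|\le2$, we have $\bar{\mathbb T}\ge\frac14\mathbb T_{\max}\min(1,\mathbb T_{\max}/\ell)$. Hence $\omega_1\langle\phi_1^\dagger\phi_1\rangle\ge C^{-1}\min(1,\mathbb T_{\max}/\ell)^2$, which proves necessity. ∎

Class III is thus governed by the harmonic mean of the lifetime, and Class IV by its maximum. This separates two kinds of degeneration.

1. **Global collapse.** Restoring $c$, the condition is $c\mathbb T_{\max}/\ell\to0$. It includes the three routes of [3], namely vanishing lifetime, $c\to0$ and $\ell\to\infty$. Both classes hold.

2. **Local pinching.** Take $\tau_\pm=\pm(b+v|\sigma|)$ for $|\sigma|\le\ell/2$, with $v>0$ fixed. Then $N=v^{-1}\ln(1+v\ell/2b)$. As $b\to0$, every $\epsilon_n$ vanishes like $1/\ln(\ell/b)$, although the mean lifetime tends to $v\ell/2$. Class III holds and Class IV fails.

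The claim that strings are tensionless *only* at birth is therefore true for the Dirichlet criterion and false for the Bogoliubov criterion.

### 3.2 Emergence of the null string

Fix Lipschitz profiles $t_-<t_+$ and a smooth Weyl factor. Put $\tau_\pm=\kappa t_\pm$ and let $\kappa\to0$. Then $\lambda=O(\kappa)$, and (14) gives, for fixed $n$,

$$
\epsilon_n=\frac{\pi n\kappa}{\sqrt3\,\hat N}\,[1+O(\kappa)],\qquad\hat N=\oint\frac{d\sigma}{t_+-t_-} .\tag{18}
$$

The Class I rescaling is $\tau=\kappa t$, $\mathcal T=\kappa\hat{\mathcal T}$. It leads to the field

$$Y(t,\sigma)=\sqrt{\hat{\mathcal T}}\,X=\kappa^{-1/2}\phi(\kappa t,\sigma)$$

on the fixed region $\hat M=\{t_-<t<t_+\}$. Its action $\frac12\int(\dot Y^2-\kappa^2Y'^2)$ tends to the gauge-fixed null-string action [4]. The vacuum converges as well.

**Theorem 2.** *All correlators of $Y$, smeared with functions in $L^2(\hat M)$, converge to those of the Gaussian state*

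$$
\langle Y(t,\sigma)Y(t',\sigma')\rangle=\frac{(t-\bar z)(t'-z)}{2\operatorname{Im}z}\,\delta(\sigma-\sigma'),\qquad
z(\sigma)=\frac{t_++t_-}2+i\,\frac{t_+-t_-}{\sqrt{12}} .\tag{19}
$$

*The limit is independent of the Weyl factor. The assignment of (19) to $\hat M$ is BMS₃ covariant. For smooth profiles, two such states are related by BMS₃ if and only if they have the same $\hat N$.*

Here the centre-of-mass mode is retained. For constant $t_\pm$, (19) is the Carrollian SJ state constructed intrinsically in [12].

*Proof.* Choose a bounded interval $I$ with $\hat M\subset I\times S^1$. On the Fourier mode $k$, the commutator $\Delta_\kappa$ of $Y$ has kernel $i\sin(\kappa k(t'-t))/(\kappa k)$. These kernels are bounded by $|I|$ and converge uniformly for each $k$. So $\Delta_\kappa$ is uniformly bounded on $L^2(I\times S^1)$, and it converges strongly to $\Delta_0=i(t'-t)\delta(\sigma-\sigma')$. The same holds after compression to $\hat M$.

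Let $W_\kappa=e^{\zeta(\kappa t,\sigma)}$. The SJ two-point kernel is

$$W_\kappa^{-1}\,(W_\kappa\Delta_\kappa W_\kappa)_+\,W_\kappa^{-1},$$

where $+$ denotes the positive part. On bounded intervals the positive part is a uniform limit of polynomials, so it preserves strong convergence of uniformly bounded self-adjoint operators. The limit $W_0$ depends only on $\sigma$. It commutes with $\Delta_0$ and cancels, leaving $(\Delta_0)_+$.

At fixed $\sigma$, put $g=(t-\bar z)/\sqrt{2\operatorname{Im}z}$. Direct calculation gives

$$
i(t'-t)=g(t)\bar g(t')-\bar g(t)g(t'),\qquad\int_{t_-}^{t_+}g^2\,dt=0 .
$$

The second identity says that $g$ and $\bar g$ are orthogonal. The positive part is therefore $g(t)\bar g(t')$, which is (19). Wick's theorem gives convergence of the higher correlators.

BMS₃ acts by $(t,\sigma)\mapsto(f'(\sigma)t+b(\sigma),f(\sigma))$, where $f$ is an orientation-preserving circle diffeomorphism. Under this map $z\mapsto f'z+b$. The fraction in (19) gains a factor $f'$, and the delta function gains $1/f'$. This proves covariance.

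The state determines $z$, and $\hat N$ is invariant under the action. Conversely, choose $f'=\ell/[\hat N(t_+-t_-)]$ and $b=-f'\operatorname{Re}z$. This maps $z$ to the constant $i\ell/(\sqrt{12}\hat N)$, so $\hat N$ is the only invariant. ∎

All four classes therefore hold at birth. The number that controls the squeezing in (18) is also the unique BMS₃ invariant of the limiting state.

### 3.3 Tensionless squeezing from causality alone

We finally drop the SJ prescription. A string assembled in a time $\mathbb T$, by causal dynamics acting on uncorrelated pieces, has no connected correlations beyond the distance $r=2\mathbb T$. We take this property as our hypothesis. The first step adapts the causality argument for cosmological power spectra [15].

Work at a fixed time, and label the modes $\phi_k$ by $k\in(2\pi/\ell)\mathbb Z$. Put $D_k=k^2\langle\phi_k^\dagger\phi_k\rangle_c$, and define

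$$
\mathcal E=\frac{r^2}\ell\sum_k\frac{D_k}{(1+k^2r^2)^2} .
$$

This is the variance of $\frac12\int_{\mathbb R}e^{-|s|/r}\phi'(\sigma+s)\,ds$, averaged over $\sigma$. It measures the squared extent of one causal cell in string units.

We also need the form of a pure Gaussian state that is level matched, meaning invariant under $\sigma$-translations. Its oscillator wave function is $\prod_{k>0}e^{-Z_k|\phi_k|^2}$. The covariance matrix of $(\sqrt{2k}\,\phi_k,\sqrt{2/k}\,\dot\phi_k)$ is then real with unit determinant. Call its eigenvalues $\epsilon(k)^{\pm1}$, with $\epsilon(k)\le1$. A common phase rotation of the left and right oscillators diagonalizes this matrix, after which (1) annihilates the state.

**Theorem 3.** *Consider any state whose connected correlator $\langle\phi'(\sigma)\phi'(\sigma')\rangle_c$ is a distribution vanishing at separations greater than $r\le\ell/8$. With an absolute constant $C$,*

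$$
\langle\phi_k^\dagger\phi_k\rangle_c\le C\mathcal E\,r\qquad(0<|k|r\le1).\tag{20}
$$

*If the state is also pure, Gaussian and level matched, then*

$$
\epsilon(\omega_n)\le C\mathcal E\,\frac{nr}\ell\quad(\omega_nr\le1),\qquad\inf_n\epsilon(\omega_n)\le C\sqrt{\frac r\ell} .\tag{21}
$$

*The last bound needs no assumption on $\mathcal E$. Both bounds in (21) are attained up to constants.*

*Proof.* The averaged correlator $\Gamma(s)=\ell^{-1}\sum_pD_pe^{ips}$ is even and supported in $|s|\le r$. Since the string is closed, $D_0=0$. Fix a smooth even function $\chi$, equal to one near $[-1,1]$ and supported in $[-2,2]$. With $g(s)=(\cos ks-1)\chi(s/r)$ and $\hat g(p)=\int ge^{ips}ds$,

$$
D_k=\oint\Gamma g\,ds=\frac1\ell\sum_pD_p\,\hat g(p).
$$

For $|k|r\le1$ and $j\le4$ we have $|r^j\partial_s^jg|\le Ck^2r^2$. Integration by parts gives $(1+p^2r^2)^2|\hat g(p)|\le Ck^2r^3$. Since $D_p\ge0$, we obtain $D_k\le Ck^2r\mathcal E$, which is (20).

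In the Gaussian case, $\epsilon(k)\le2D_k/k\le1/\epsilon(k)$. The left inequality and (20) give the first bound in (21). Let $\epsilon_*=\inf\epsilon(k)$, which we may assume is positive. The right inequality gives

$$
\mathcal E\le\frac{r^2}{2\ell\epsilon_*}\sum_p\frac{|p|}{(1+p^2r^2)^2}\le\frac1{4\epsilon_*} .
$$

Hence $\epsilon_*\le\epsilon(\omega_1)\le Cr/(\ell\epsilon_*)$, which is the second bound.

For sharpness, factor $\cos u=E_{1/4}(u)E_{3/4}(u)$, where

$$
E_d(u)=\prod_{j\ge0}\Big(1-\frac{u^2}{4\pi^2(j+d)^2}\Big)=\frac{\Gamma(d)^2}{\pi}\,\frac{\Gamma(1-d+u/2\pi)}{\Gamma(d+u/2\pi)}\,\sin\Big(\pi d-\frac u2\Big)
$$

and $\Gamma$ now denotes Euler's function. With $\sinh b=1$, define

$$
\mathcal A(u)=E_{3/4}(u+ib)E_{3/4}(u-ib),\qquad\mathcal B(u)=E_{1/4}(u+ib)E_{1/4}(u-ib).
$$

These are even entire functions, positive on the real axis, and $\mathcal{AB}=1+\cos^2u$. By Stirling's formula, both are bounded by a polynomial times $e^{|\operatorname{Im}u|}$. For real $u$, the same formula gives $\mathcal B\asymp1/\mathcal A\asymp1+|u|$.

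For $\mu>0$, assign to $(\phi_k,\dot\phi_k)$ the covariance

$$
\frac12\begin{pmatrix}r\mathcal A(kr)/\mu&\cos kr\\ \cos kr&\mu\mathcal B(kr)/r\end{pmatrix}.
$$

Its determinant is $1/4$, so it defines a pure, level-matched Gaussian state. By the Paley–Wiener–Schwartz theorem and Poisson summation, all its equal-time two-point functions have range at most $r$. Moreover,

$$
\frac1{\epsilon(k)}\le\frac{kr\mathcal A}\mu+\frac{\mu\mathcal B}{kr}\le C\Big(\frac1\mu+\mu+\frac\mu{kr}\Big).
$$

For $\mu=1$, the quantity $\mathcal E$ is bounded and the first bound in (21) is attained. For $\mu=\sqrt{r/\ell}$, every mode has $\epsilon(k)\ge C^{-1}\sqrt{r/\ell}$, so the second is attained. ∎

## 4 Concluding remarks and outlook

The tensionless Bogoliubov relations hold exactly on finite-lifetime closed worldsheets. Their parameters are controlled by $N=\oint d\sigma/\mathbb T$, and they vanish precisely when $N$ diverges. The Dirichlet vacuum requires the stronger condition that the whole worldsheet collapse. Under a uniform collapse, the rescaled vacuum converges to an explicit ultra-local state with BMS₃ covariance.

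These results establish the scaling $\epsilon_n\propto n\mathbb T/\ell$ proposed in [3], using a vacuum that is defined at every lifetime. The coefficient $\pi/\sqrt3$ is specific to the SJ prescription. The effect itself is more general. By Theorem 3, any finite-range state with bounded cell fluctuations approaches a Dirichlet condition about its mean configuration as $r/\ell\to0$.

Our analysis has two limitations. As in [3], we quantize the free worldsheet fields without imposing the Virasoro constraints. Also, SJ states are generally not Hadamard [10], so we make no claim about a renormalized stress tensor or about unitary BMS₃ generators. A natural next step is to impose the constraints on (19) and compare the result with the known null-string vacua [5]. It would also be useful to know whether the upper bound in (2) survives for Weyl factors that violate (4).
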